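\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{\bf Vortex Sheets of Arbitrary Sign and Global Regularity for Two-Dimensional Euler Equations with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Cauchy problem for the two-dimensional periodic Euler equations with a time-fractional derivative, or with a more general singular memory. Global weak solutions exist for every initial velocity of finite energy whose vorticity is a finite measure, with no condition on its sign, and they arise as vanishing viscosity limits. H\"older continuous vorticity yields a unique global regular solution. Both results cover Caputo derivatives of every order in $(0,1)$. The first also covers the usual Euler equations with an arbitrarily weak history friction of Basset type.
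\end{abstract}

\section{Introduction}

The global theory of two-dimensional ideal fluids goes back to Wolibner \cite{Wo} for H\"older continuous vorticity and to Yudovich \cite{Yu} for bounded vorticity. Shear layers and wakes, however, are modelled by \emph{vortex sheets}, i.e.\ velocity fields of finite energy whose vorticity is only a finite measure. DiPerna and Majda \cite{DM87} showed that approximate solutions in this class may concentrate energy, and raised the question whether their weak limits still solve the Euler equations. Delort \cite{De} gave a positive answer for vorticity of one sign, and Majda \cite{Ma} did so for the vanishing viscosity approximation. Integrable vorticity of either sign is treated in \cite{VW}, and mirror symmetric sheets in \cite{LLX}. For general signed measures the question is, to our knowledge, still open (cf.~\cite[Chapter 11]{MB}). Convex integration produces weak solutions for all $L^2$ data \cite{Wi}, but gives no bound on their vorticity.

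Memory enters the equations of fluid motion in two common ways. In the first, $\partial_t$ is replaced by the Caputo derivative \cite{Ca}
\[
\partial_t^\alpha u=\frac{d}{dt}\big(g_{1-\alpha}*(u-u_0)\big),\qquad g_\beta(t):=\frac{t^{\beta-1}}{\Gamma(\beta)},\qquad 0<\alpha<1,
\]
where $*$ is convolution on $(0,t)$. This leads to the time-fractional Navier--Stokes equations, for which mild solutions are constructed in \cite{CP} and weak solutions in \cite{ZP}. We also refer to \cite{LL} for compactness methods, and to \cite{X} for recent global results on a time-fractional model in higher dimensions. These works rely on viscosity. Without viscosity there is a theory for scalar conservation laws (cf.~\cite{CGL,LMZ}), but we know of no global existence result for the time-fractional Euler equations, even for smooth data.

In the second, $\partial_t$ is kept and a friction depending on the history of the motion is added. The standard example is the drag exerted by a viscous boundary layer, which is proportional to a time derivative of order $\frac12$ (cf.~\cite[\S24]{LaLi}). Its instantaneous counterpart, Ekman friction, is studied e.g.\ in \cite{CIZ,CR}.

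In this paper we treat both situations through the system
\begin{equation}\label{E}
\D u+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \dv u=0\qquad\text{on }(0,\infty)\times\T,
\end{equation}
where $\nu\ge0$, the case of interest being $\nu=0$, and
\begin{equation}\label{D}
\D u:=\frac{d}{dt}\big(b\,(u-u_0)+k*(u-u_0)\big).
\end{equation}
Here $b\geq0$, and $k$ is a positive nonincreasing kernel which is unbounded at the origin. The singularity of $k$ may be arbitrarily weak.

Our first result (Theorem \ref{Th1}) settles the vortex sheet problem for \eqref{E} with no sign condition. The second (Theorem \ref{Th2}) establishes global regularity for H\"older continuous vorticity, with bounds independent of $\nu$. Neither follows from the classical arguments. The operator $\D$ does not smooth in space, and it does not suppress the Kelvin--Helmholtz instability. Moreover, the logarithmic Gronwall inequality behind the usual proof of regularity \cite{BKM} is false for Caputo derivatives (see Remark \ref{R3}).

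The idea of the first proof is that a singular memory dissipates rapid oscillations in time. Consequently, the points at which vorticity concentrates cannot move, and concentrations at fixed points cancel out of the equation (Theorem \ref{T}). The second proof uses that $\D$ pulls a quantity back towards its initial value whenever it reaches a new maximum. This is enough to preserve a modulus of continuity constructed for the purpose.

We should record the earlier ideas on which we build. Cancellation of concentrations for \emph{steady} flows is due to DiPerna and Majda \cite{DM88}. Zheng \cite{Zh} and Schochet \cite{Sc} extended it to unsteady flows under assumptions on the concentration set. Lemma \ref{L1} is a form of the argument of Delort \cite{De} and Schochet \cite{Sc}. Londen \cite{Lo} used singular kernels as a source of compactness for nonlinear wave equations with memory. The convexity identities for $\D$ are standard (cf.~\cite{GLS,Za}). In \cite{LRS} the fractional derivative is treated as the generator of a subordinated shift and approximated by bounded generators; we use an approximation of the same kind. The method of moduli of continuity is that of Kiselev, Nazarov and Volberg \cite{KNV}, applied to Euler type equations in \cite{DKSV}.

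We stress that the vortex sheet problem without memory is not resolved here. Uniqueness for \eqref{E} with $\nu=0$ and merely bounded vorticity also remains open.

Section 2 contains the main results and their proofs. In Section 3 we apply them to the time-fractional Euler equations and to the Euler equations with history friction.

\section{Main Results}

Let $\T=\R^2/\mathbb Z^2$, with distance $|x-y|<1$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\T)$. Let $H$ be the space of divergence free $L^2$ vector fields with zero mean, $\V$ its subspace of smooth fields, and $\mathbb P$ the orthogonal projection onto $H$. Let $\M$ be the space of finite signed measures on $\T$ with the total variation norm. The vorticity of $u$ is $\omega=\curl u=\partial_1u_2-\partial_2u_1$, and $a^\perp=(-a_2,a_1)$.

We recall that every $u\in H$ is given by convolution of its vorticity with the Biot--Savart kernel $K$. This kernel is odd, smooth away from $0$, and satisfies
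\begin{equation}\label{K}
|K(z)|\le C|z|^{-1},\qquad |\nabla K(z)|\le C|z|^{-2}.
\end{equation}
For $v\in H$ and $\varphi\in\V$ we put
\[
N(v,\varphi):=\int_{\T} v\otimes v:\nabla\varphi\,dx .
\]

Throughout, $b\ge0$ and the kernel $k$ is subject to the following conditions.
\begin{enumerate}
\item[$(H1)$] (Fading memory) $k:(0,\infty)\to(0,\infty)$ is nonincreasing, locally absolutely continuous, and integrable near $0$. We set $m:=-k'\ge0$.
\item[$(H2)$] (Singularity) $\lim_{t\to0}k(t)=\infty$.
\end{enumerate}

\begin{defn}\label{def}
Let $u_0\in H$. A function $u\in L^\infty(0,\infty;H)$ is a \emph{weak solution} of \eqref{E} with initial datum $u_0$ if, with $Z:=b(u-u_0)+k*(u-u_0)$,
\begin{equation}\label{W}
\int_0^\infty\Big(\chi'\,\langle Z,\varphi\rangle+\chi\,N(u,\varphi)+\nu\chi\,\langle u,\Delta\varphi\rangle\Big)dt=0
\end{equation}
for all $\varphi\in\V$ and $\chi\in C_c^\infty([0,\infty))$. If $\omega_0=\curl u_0\in\M$, we call $u$ \emph{admissible} if for a.e.\ $t>0$
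\begin{equation}\label{A1}
\|u(t)\|\le\|u_0\|,\qquad \|\omega(t)\|_{\M}\le\|\omega_0\|_{\M},
\end{equation}
and
\begin{equation}\label{A2}
\begin{split}
b\|u(t)\|^2+(k*\|u\|^2)(t)&+\int_0^t\big(k\|u-u_0\|^2+Q+2\nu\|\nabla u\|^2\big)ds\\
&\le\Big(b+\int_0^tk\,ds\Big)\|u_0\|^2 .
\end{split}
\end{equation}
Here $Q(t):=\int_0^t m(s)\|u(t)-u(t-s)\|^2ds$, and the viscous term is omitted if $\nu=0$.
\end{defn}

\begin{thm}\label{Th1}
Suppose that $(H1)$ and $(H2)$ hold.

$(i)$ For every $\nu\ge0$ and every $u_0\in H$ with $\curl u_0\in\M$, equation \eqref{E} has a global admissible weak solution.

$(ii)$ Let $u_n$ be admissible weak solutions with viscosities $\nu_n\geq0$, $\nu_n\to0$. Assume that their initial data converge weakly in $H$ to $u_0$, and that their initial vorticities are bounded in $\M$. Then $(u_n)$ has a weak-$*$ convergent subsequence in $L^\infty(0,\infty;H)$, and every such limit is a weak solution of \eqref{E} with $\nu=0$ and initial datum $u_0$.
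\end{thm}

\begin{rem}
$(i)$ No sign, symmetry or size condition is imposed on $\omega_0$, and $k$ may be multiplied by any positive constant, however small.

$(ii)$ We do not claim strong convergence in $L^2$. Energy may concentrate, but it leaves no trace in the limit equation.
\end{rem}

We begin with an estimate which involves no time variable.

\begin{lem}\label{L1}
Let $w_n\rightharpoonup0$ in $H$ with $\zeta_n:=\curl w_n\in\M$, and assume that $|\zeta_n|$ converges weak-$*$ to $\sigma\in\M$. Then there is an absolute constant $C$ such that for all $\varphi\in\V$
\[
\limsup_{n\to\infty}|N(w_n,\varphi)|\le C\sum_{x\in\T}\sigma(\{x\})^2\,|\nabla\varphi(x)| .
\]
\end{lem}

\begin{proof}
Let $w\in\V$ and $\zeta=\curl w$. Since $w\cdot\nabla w=\zeta w^\perp+\frac12\nabla|w|^2$ and $K$ is odd,
\[
N(w,\varphi)=\int\zeta\,w\cdot\varphi^\perp dx=\iint G(x,y)\,\zeta(x)\zeta(y)\,dx\,dy,
\]
where $G(x,y):=\frac12K(x-y)\cdot(\varphi(x)-\varphi(y))^\perp$. This function is continuous off the diagonal, and by \eqref{K}
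\[
|G(x,y)|\le C\big(|\nabla\varphi(x)|+\|\nabla^2\varphi\|_\infty|x-y|\big).
\]
Let $\beta_r(x,y)\in[0,1]$ be continuous, equal to $1$ near the diagonal and to $0$ for $|x-y|\ge r$. Then
\begin{equation}\label{split}
\begin{split}
|N(w,\varphi)|\le{}&\Big|\iint(1-\beta_r)\,G\,d\zeta\,d\zeta\Big|\\
&+C\iint\beta_r\,\big(|\nabla\varphi(x)|+r\|\nabla^2\varphi\|_\infty\big)\,d|\zeta|\,d|\zeta| .
\end{split}
\end{equation}
Both integrands are continuous on $\T\times\T$. Hence, by mollification, \eqref{split} holds for every $w\in H$ with $\curl w\in\M$.

Now take $w=w_n$. The measures $\zeta_n$ are bounded in $\M$ and tend to $0$ weak-$*$. Therefore $\zeta_n\otimes\zeta_n\to0$ and $|\zeta_n|\otimes|\zeta_n|\to\sigma\otimes\sigma$ weak-$*$. Letting first $n\to\infty$ and then $r\to0$, we obtain the bound $C\iint_{\{x=y\}}|\nabla\varphi(x)|\,d\sigma\,d\sigma$, which is the assertion.
\end{proof}

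The next result is the core of the existence proof. It makes no reference to $\D$.

\begin{thm}\label{T}
Let $u_n\to u$ weak-$*$ in $L^\infty(0,\infty;H)$, with $\|\curl u_n(t)\|_{\M}\le R$ for all $n$ and a.e.\ $t$. Assume that for every $T>0$
\begin{equation}\label{EQ}
\lim_{h\to0}\ \limsup_{n\to\infty}\ \sup_{0\le s\le h}\int_0^T\|u_n(t+s)-u_n(t)\|^2dt=0 .
\end{equation}
Let $\chi\in C_c^\infty([0,\infty))$, and suppose that there is $F\in L^1(\T;\R^{2\times2})$ with
\[
\lim_{n\to\infty}\int_0^\infty\chi\,N(u_n,\varphi)\,dt=\int_{\T}F:\nabla\varphi\,dx\qquad\text{for all }\varphi\in\V .
\]
Then $\int_0^\infty\chi\,N(u,\varphi)\,dt=\int_{\T}F:\nabla\varphi\,dx$ for all $\varphi\in\V$.
\end{thm}

\begin{proof}
The set $\{v\in H:\|\curl v\|_\M\le R\}$ is closed and convex, so it contains $u(t)$ for a.e.\ $t$. Put $w_n:=u_n-u$ and $F_0:=F-\int_0^\infty\chi\,u\otimes u\,dt\in L^1$. Since $w_n\to0$ weak-$*$,
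\begin{equation}\label{Lam}
\Lambda(\varphi):=\int_{\T}F_0:\nabla\varphi\,dx=\lim_{n\to\infty}\int_0^\infty\chi\,N(w_n,\varphi)\,dt .
\end{equation}
We have to show that $\Lambda=0$.

\textbf{Step 1}: Let $\chi$ be supported in $[0,T]$. Divide $[0,T]$ into $J$ intervals $I_j$ of length $h=T/J$. Let $w_{n,j}$ be the average of $w_n$ over $I_j$, and let $\bar w_n:=w_{n,j}$ on $I_j$. By Jensen's inequality,
\[
\int_0^T\|w_n-\bar w_n\|^2dt\le2\sup_{0\le s\le h}\int_0^T\|w_n(t+s)-w_n(t)\|^2dt .
\]
Condition \eqref{EQ} holds for $w_n$, because translations are continuous in $L^2$. Also $w_n$ is bounded in $L^\infty(0,\infty;H)$. Hence there are numbers $\eps_J\to0$, independent of $\varphi$, such that
\[
|\Lambda(\varphi)|\le\eps_J\|\nabla\varphi\|_\infty+h\|\chi\|_\infty\limsup_{n\to\infty}\sum_{j=1}^J|N(w_{n,j},\varphi)| .
\]
By \eqref{Lam}, the upper limit may be taken along any subsequence.

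\textbf{Step 2}: Fix $J$. For each $j$ we have $w_{n,j}\rightharpoonup0$ in $H$ and $\|\curl w_{n,j}\|_\M\le2R$. Choose a subsequence along which $|\curl w_{n,j}|\to\sigma_j$ weak-$*$ for $j=1,\dots,J$. Let $x_1,x_2,\dots$ be distinct points which include all atoms of these measures. Lemma \ref{L1} gives numbers $a_i\ge0$ with $\sum_ia_i<\infty$ such that
\begin{equation}\label{atom}
|\Lambda(\varphi)|\le\eps_J\|\nabla\varphi\|_\infty+\sum_{i\ge1}a_i|\nabla\varphi(x_i)|\qquad\text{for all }\varphi\in\V .
\end{equation}

\textbf{Step 3}: Fix $\varphi=\nabla^\perp\psi\in\V$ and an integer $P\ge1$. Let $\beta$ be smooth, supported in the unit disc and equal to $1$ near $0$. For $r$ so small that the discs $B_r(x_1),\dots,B_r(x_P)$ are embedded and disjoint, put
\[
\psi_r(x):=\psi(x)-\frac12\sum_{i=1}^P\beta\Big(\frac{x-x_i}{r}\Big)\,(x-x_i)\cdot\nabla^2\psi(x_i)(x-x_i),
\]
and $\varphi_r:=\nabla^\perp\psi_r\in\V$. Then $\nabla\varphi_r(x_i)=0$ for $i\le P$, and $\varphi_r=\varphi$ outside the discs. Moreover, $\|\nabla\varphi_r\|_\infty\le C\|\nabla\varphi\|_\infty$ with $C$ depending only on $\beta$. Since $F_0\in L^1$, we have $\Lambda(\varphi_r)\to\Lambda(\varphi)$ as $r\to0$. Applying \eqref{atom} to $\varphi_r$, we get
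\[
|\Lambda(\varphi)|\le C\|\nabla\varphi\|_\infty\Big(\eps_J+\sum_{i>P}a_i\Big).
\]
Letting first $P\to\infty$ and then $J\to\infty$ gives $\Lambda(\varphi)=0$.
\end{proof}

We now construct approximate solutions. For $n\ge1$ let
\[
b_n:=b+\tfrac1n,\qquad k_n(t):=k(\max\{t,\tfrac1n\}),\qquad m_n:=-k_n'=m\,1_{(1/n,\infty)} .
\]
Then $k_n\uparrow k$ and $m_n\uparrow m$, and $k_n\to k$ in $L^1_{\rm loc}([0,\infty))$. Let $\D_n$ be the operator \eqref{D} built from $b_n$ and $k_n$. For a $C^1$ function $v$ with initial value $v(0)$ we have $\D_nv=b_nv'+k_n*v'$, that is,
\begin{equation}\label{Dn}
\D_nv(t)=b_nv'(t)+k_n(t)\big(v(t)-v(0)\big)+\int_0^tm_n(s)\big(v(t)-v(t-s)\big)ds .
\end{equation}
If $v$ is real valued and $\eta$ is smooth and convex, \eqref{Dn} gives
\begin{equation}\label{cvx}
\eta'(v)\,\D_nv\ge\D_n\eta(v).
\end{equation}
If $v$ takes values in a Hilbert space, \eqref{Dn} gives
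\begin{equation}\label{id}
2\langle\D_nv,v\rangle=\D_n\|v\|^2+k_n\|v-v(0)\|^2+Q_n ,
\end{equation}
where $Q_n(t):=\int_0^tm_n(s)\|v(t)-v(t-s)\|^2ds$.

\begin{lem}\label{L2}
Let $t_0>0$, and let $z\in C^1([0,t_0])$ be real valued.

$(i)$ If $z\le z(t_0)$ on $[0,t_0]$, then $\D_nz(t_0)\ge k_n(t_0)\,(z(t_0)-z(0))$.

$(ii)$ Let $A>0$ and $\delta\ge\frac1n$. If $z(0)\le A$, and $z(t)\le2Ae^{t/\delta}$ on $[0,t_0]$ with equality at $t_0$, then $\D_nz(t_0)\ge\frac12k(\delta)\,z(t_0)$.

Consequently, let $y\in C^1([0,T])$. If $\D_ny\le0$, then $y\le y(0)$. If $y(0)>0$ and $\D_ny\le cy$, then $y(t)\le2y(0)e^{t/\delta}$ whenever $\delta\geq\frac1n$ and $k(\delta)>2c$.
\end{lem}

\begin{proof}
In both cases $z'(t_0)\ge0$ and $z(t_0)\geq z(t_0-s)$ for $0\le s\le t_0$. So $(i)$ follows from \eqref{Dn}. In case $(ii)$ we also have $z(t_0)-z(0)\ge\frac12z(t_0)$, and $z(t_0)-z(t_0-s)\ge\frac12z(t_0)$ for $s\ge\delta$. With $\delta':=\min\{\delta,t_0\}$, therefore,
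\[
\D_nz(t_0)\ge\tfrac12z(t_0)\Big(k_n(t_0)+\int_{\delta'}^{t_0}m_n\,ds\Big)=\tfrac12z(t_0)\,k_n(\delta')\ge\tfrac12z(t_0)\,k(\delta).
\]
For the last two assertions, apply $(i)$ at a maximum point of $y$, and $(ii)$ at the first time at which $y(t)=2y(0)e^{t/\delta}$.
\end{proof}

\begin{prp}\label{P1}
Let $\nu\geq 0$, $n\geq1$ and $v_0\in\V$. The problem
\begin{equation}\label{En}
\D_nu+\mathbb P(u\cdot\nabla u)=\nu\Delta u,\qquad u(0)=v_0,
\end{equation}
has a global solution $u\in C^1([0,\infty);\V)$. It satisfies $\|u(t)\|\le\|v_0\|$ and
\[
\|\omega(t)\|_{L^1}\le\|\omega(0)\|_{L^1},\qquad\|\omega(t)\|_\infty\le\|\omega(0)\|_\infty .
\]
Moreover, \eqref{A2} holds with equality, with $b_n,k_n,Q_n,v_0$ in place of $b,k,Q,u_0$.
\end{prp}

\begin{proof}
By \eqref{Dn}, the equation reads
\[
b_n\partial_tu+\mathbb P(u\cdot\nabla u)-\nu\Delta u=-k_n(0)u+k_n(t)v_0+m_n*u .
\]
The right-hand side is affine and depends only on the past of $u$. Its $H^\ell$ norm at time $t$ is at most $2k_n(0)\sup_{s\le t}\|u(s)\|_{H^\ell}$, for every $\ell$. We use the classical estimates (cf.~\cite{BKM} and \cite[Chapter 3]{MB}), valid for $u\in\V$ and integers $\ell\ge3$:
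\begin{equation}\label{KP}
\begin{split}
|\langle u\cdot\nabla u,u\rangle_{H^\ell}|&\le C_\ell\|\nabla u\|_\infty\|u\|^2_{H^\ell},\\
\|\nabla u\|_\infty&\le C(1+\|\omega\|_\infty)\log(e+\|u\|_{H^3}).
\end{split}
\end{equation}
With the first one, the usual energy method yields a local solution which is smooth in $x$ and $C^1$ in $t$. It can be continued as long as its Sobolev norms stay finite.

The vorticity solves
\begin{equation}\label{V}
\D_n\omega+u\cdot\nabla\omega=\nu\Delta\omega .
\end{equation}
Multiplying by $\eta'(\omega)$ and using \eqref{cvx}, we find $\D_n\int\eta(\omega)\,dx\le0$. By Lemma \ref{L2}, $\int\eta(\omega)\,dx$ never exceeds its initial value. The choices $\eta(r)=\sqrt{\eps^2+r^2}-\eps$ with $\eps\to0$, and $\eta(r)=r^{2j}$ with $j\to\infty$, give the $L^1$ and $L^\infty$ bounds.

By \eqref{KP}, the function $y(t):=e+\sup_{s\le t}\|u(s)\|_{H^\ell}$ now satisfies
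\[
y(t)\le y(0)+C\int_0^ty\log y\,ds ,
\]
with $C$ depending on $n$, $\ell$ and $v_0$. Hence the solution is global.

Finally, testing \eqref{En} with $u$ and using \eqref{id} gives
\[
\D_n\|u\|^2+k_n\|u-v_0\|^2+Q_n+2\nu\|\nabla u\|^2=0 .
\]
Lemma \ref{L2} yields $\|u(t)\|\le\|v_0\|$, and integration in time yields the energy equality.
\end{proof}

The singularity of the kernel enters through the following lemma.

\begin{lem}\label{L3}
Let $u_n$ be bounded in $L^\infty(0,\infty;H)$, and assume that for every $T>0$
\[
\sup_n\int_0^T\!\!\int_0^tm_n(s)\,\|u_n(t)-u_n(t-s)\|^2\,ds\,dt<\infty .
\]
Then \eqref{EQ} holds.
\end{lem}

\begin{proof}
Fix $T$. Let $A$ be the above supremum for $T+2$, and let $\|u_n(t)\|\le E$. By $(H2)$, $\kappa_\delta:=k(\delta)-k(1)\to\infty$ as $\delta\to0$. For small $\delta$, the function $\rho:=\kappa_\delta^{-1}m\,1_{(\delta,1)}$ is a probability density. Put
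\[
v_n(t):=\int\rho(s)\,u_n(t+s)\,ds .
\]
For $n\ge1/\delta$, Jensen's inequality gives $\int_0^{T+1}\|u_n-v_n\|^2dt\le A/\kappa_\delta$. Moreover,
\[
\|v_n(t+s)-v_n(t)\|\le E\,\|\rho(\cdot-s)-\rho\|_{L^1(\R)} .
\]
Hence, for $0\le s\le1$ and $n\ge1/\delta$,
\[
\|u_n(\cdot+s)-u_n\|_{L^2(0,T;H)}\le2\sqrt{A/\kappa_\delta}+E\sqrt T\,\|\rho(\cdot-s)-\rho\|_{L^1(\R)} .
\]
The last term is independent of $n$ and tends to $0$ with $s$. Since $\delta$ may be taken arbitrarily small, \eqref{EQ} follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{Th1}:} $(i)$ Let $u_{0,n}\in\V$ be the convolutions of $u_0$ with nonnegative mollifiers. Then $u_{0,n}\to u_0$ in $H$, $\|u_{0,n}\|\le\|u_0\|$ and $\|\curl u_{0,n}\|_{L^1}\le\|\omega_0\|_\M$. Let $u_n$ solve \eqref{En} with $v_0=u_{0,n}$. By Proposition \ref{P1}, a subsequence converges weak-$*$ in $L^\infty(0,\infty;H)$ to some $u$, and $u$ satisfies \eqref{A1}.

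To obtain \eqref{A2}, fix $n_0$. For $n\ge n_0$, replace $b_n,k_n,m_n$ by the smaller quantities $b,k_{n_0},m_{n_0}$ on the left-hand side of the energy equality. Then integrate against a nonnegative test function of $t$. The resulting left-hand side is convex and lower semicontinuous in $(u_n,u_{0,n})$, so we may let $n\to\infty$. Monotone convergence as $n_0\to\infty$ gives \eqref{A2}.

The function $u_n$ satisfies \eqref{W} with $Z_n:=b_n(u_n-u_{0,n})+k_n*(u_n-u_{0,n})$ in place of $Z$. Since $b_n\to b$ and $k_n\to k$ in $L^1_{\rm loc}$, the linear terms converge. With $Y:=\int_0^\infty\chi'Z\,dt\in H$ we obtain
\[
\lim_{n\to\infty}\int_0^\infty\chi\,N(u_n,\varphi)\,dt=-\langle Y,\varphi\rangle-\nu\int_0^\infty\chi\,\langle u,\Delta\varphi\rangle\,dt=\int_{\T}F:\nabla\varphi\,dx ,
\]
where $F:=-\nabla(-\Delta)^{-1}Y+\nu\int_0^\infty\chi\,\nabla u\,dt$. This field belongs to $L^2$; for $\nu>0$ we use \eqref{A2} here. By the energy equality and Lemma \ref{L3}, condition \eqref{EQ} holds. Theorem \ref{T} now shows that $u$ satisfies \eqref{W}.

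$(ii)$ By \eqref{A1}, the $u_n$ are bounded in $L^\infty(0,\infty;H)$ and their vorticities are bounded in $\M$. Since $m_n\le m$, inequality \eqref{A2} and Lemma \ref{L3} give \eqref{EQ}. Along a weak-$*$ convergent subsequence the viscous term in \eqref{W} tends to $0$. We conclude as in $(i)$, with $F=-\nabla(-\Delta)^{-1}Y$. \qed

\bigbreak

We turn to regular solutions. For $0<\theta<1$ let $[\,\cdot\,]_\theta$ denote the H\"older seminorm.

\begin{thm}\label{Th2}
Suppose that $(H1)$ and $(H2)$ hold, and let $\nu\ge0$. Let $0\neq u_0\in H$ with $\omega_0\in C^\theta(\T)$, and put $M:=\|\omega_0\|_\infty$ and $B:=[\omega_0]_\theta$. Then \eqref{E} has an admissible weak solution with $\omega\in L^\infty_{\rm loc}([0,\infty);C^\theta)$. For every $T>0$,
\begin{equation}\label{Lip}
\|\nabla u\|_{L^\infty((0,T)\times\T)}\le C_\theta\,M\log\Big(2+\frac BM\Big)\exp\Big(\frac{CM}{k(T)}\Big),
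\end{equation}
where $C$ is an absolute constant and $C_\theta$ depends only on $\theta$. This solution is the only weak solution with $\nabla u\in L^2_{\rm loc}([0,\infty);L^2)$. If $u_0\in H^\ell$ for an integer $\ell\ge3$, then $u\in L^\infty_{\rm loc}([0,\infty);H^\ell)$. All bounds are independent of $\nu$ and $b$.
\end{thm}

The proof needs two more lemmas.

\begin{lem}\label{L4}
There is an absolute constant $C_0\ge1$ with the following property. Let $u\in\V$ satisfy $\|\omega\|_\infty\le M$ and $|\omega(x)-\omega(y)|\le\Omega(|x-y|)$ for all $x,y$, where $\Omega$ is nondecreasing. Then, with $\xi=|x-y|$,
\[
|u(x)-u(y)|\le C_0\,\xi\,\Big(M+\int_\xi^1\Omega(r)\,\frac{dr}r\Big).
\]
\end{lem}

\begin{proof}
Since $\int K\,dz=0$,
\[
u(x)-u(y)=\int\big(K(x-z)-K(y-z)\big)\big(\omega(z)-\omega(x)\big)\,dz .
\]
By \eqref{K}, the region $|z-x|\le2\xi$ contributes at most $CM\xi$. On its complement the integrand is at most $C\xi\,|x-z|^{-2}\,\Omega(|x-z|)$.
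\end{proof}

\begin{lem}\label{L5}
Let $u$ be a solution from Proposition \ref{P1}. Let $\Omega(t,\xi)\geq0$ be continuous on $[0,T]\times[0,\infty)$ and nondecreasing in $\xi$, with $\Omega(t,\xi)/\xi\to\infty$ as $\xi\to0$, uniformly in $t$. Suppose that
\begin{equation}\label{mod}
|\omega(t,x)-\omega(t,y)|<\Omega(t,|x-y|)\qquad\text{for all }x\ne y
\end{equation}
holds at $t=0$, but not for all $t\le T$. Then there is a first time $t_0\in(0,T]$ at which it fails. There are points $x,y$ at distance $\xi>0$ such that $z(t):=\omega(t,x)-\omega(t,y)$ satisfies $z(t_0)=\Omega(t_0,\xi)$. If $\Omega(t_0,\cdot)$ is differentiable at $\xi$, then
\begin{equation}\label{touch}
\D_nz(t_0)\le|u(t_0,x)-u(t_0,y)|\;\partial_\xi\Omega(t_0,\xi).
\end{equation}
\end{lem}

\begin{proof}
As $\nabla\omega$ is bounded on $[0,T]\times\T$, inequality \eqref{mod} holds on $[0,T]$ for all pairs of sufficiently close points. The existence of $t_0,x,y$ follows by compactness.

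Lift $x,y$ to points of $\R^2$ at Euclidean distance $\xi$. The Euclidean distance dominates that of the torus, and $\Omega$ is nondecreasing. Hence the function
\[
(x',y')\mapsto\omega(t_0,x')-\omega(t_0,y')-\Omega(t_0,|x'-y'|_{\R^2})
\]
is nonpositive on $\R^2\times\R^2$ and vanishes at $(x,y)$. It follows that
\[
\nabla\omega(t_0,x)=\nabla\omega(t_0,y)=\partial_\xi\Omega(t_0,\xi)\,\frac{x-y}{\xi}.
\]
Translating both points by the same vector, we also get $\Delta\omega(t_0,x)\le\Delta\omega(t_0,y)$. Subtracting \eqref{V} at $y$ from \eqref{V} at $x$ gives \eqref{touch}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{Th2}:} Let $u_n$ and $u$ be as in the proof of Theorem \ref{Th1}$(i)$. The vorticities $\omega_n=\curl u_n$ satisfy $[\omega_n(0)]_\theta\le B$ and $\|\omega_n(t)\|_\infty\le M$. Fix $T>0$. The bounds below are uniform for large $n$ and define closed convex sets, so they pass to $u$.

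\textbf{Step 1}: We construct a modulus of continuity. Put
\[
\lambda:=\min\{k(T),\theta M\},\qquad \tau_0:=\theta^{-1}\log(1+B/M).
\]
Define $W$ and $a$ on $[0,\infty)$ by $W=4M$ on $[0,\tau_0]$ and
\begin{equation}\label{ode}
a(\tau)=C_0\Big(M+\int_0^\tau W\Big),\qquad W'=-\frac{\lambda W}{2a}\quad\text{for }\tau>\tau_0 ,
\end{equation}
with $W$ continuous at $\tau_0$. This system has a global solution, with $W$ positive and nonincreasing and $a\geq M$. On $[\tau_0,\infty)$ the quantity $W+\frac{\lambda}{2C_0}\log a$ is constant. Since $W>0$, this implies
\begin{equation}\label{L}
a(\tau)\le L:=C_0M(1+4\tau_0)\exp(8C_0M/\lambda)\qquad\text{for all }\tau\geq0 .
\end{equation}
In particular, $W$ is integrable and tends to $0$. Moreover $W'/W\ge-\theta/2$, so that
\begin{equation}\label{low}
W(\tau)\ge4Me^{-\theta(\tau-\tau_0)/2}\ge4Be^{-\theta\tau}\qquad\text{for }\tau\ge\tau_0 .
\end{equation}
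Let $\Omega(\xi):=W(\log\frac1\xi)$ for $0<\xi\le1$, with $\Omega(0):=0$ and $\Omega:=4M$ on $[1,\infty)$. By \eqref{low}, this time-independent function satisfies the hypotheses of Lemma \ref{L5}, and \eqref{mod} holds for $\omega_n$ at $t=0$.

\textbf{Step 2}: We claim that \eqref{mod} holds for $\omega_n$ on $[0,T]$ if $n\ge1/T$. Otherwise let $t_0,x,y,\xi,z$ be as in Lemma \ref{L5}, and put $\tau:=\log\frac1\xi$. Since $W(\tau)=z(t_0)\le2M$, we have $\tau>\tau_0$.

On the one hand, $z\le z(t_0)$ on $[0,t_0]$, and $z(0)\le B\xi^\theta\le\frac14W(\tau)$ by \eqref{low}. As $k_n(t_0)\ge k(T)\geq\lambda$, Lemma \ref{L2}$(i)$ gives
\[
\D_nz(t_0)\ge\tfrac34\lambda W(\tau).
\]
On the other hand, $\omega_n(t_0)$ still has the modulus $\Omega$. So Lemma \ref{L4} gives $|u_n(t_0,x)-u_n(t_0,y)|\le\xi\,a(\tau)$. By \eqref{touch} and \eqref{ode},
\[
\D_nz(t_0)\le a(\tau)\,\xi\,\Omega'(\xi)=-a(\tau)W'(\tau)=\tfrac12\lambda W(\tau).
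\]
This contradiction proves the claim.

By Lemma \ref{L4} and \eqref{L}, $u_n(t)$ has Lipschitz constant at most $L$ for $t\le T$. Since $M/\lambda\le M/k(T)+1/\theta$, this proves \eqref{Lip}.

\textbf{Step 3}: By $(H2)$ we can choose $\delta>0$ with $k(\delta)>2L$. Let $n\ge\max\{1/\delta,1/T\}$, and apply Lemma \ref{L5} with $\Omega(t,\xi)=2Be^{t/\delta}\xi^\theta$. At a first failure of \eqref{mod}, inequality \eqref{touch} would give $\D_nz(t_0)\le\theta Lz(t_0)$. Lemma \ref{L2}$(ii)$ with $A=B\xi^\theta$ would give $\D_nz(t_0)>Lz(t_0)$. Hence there is no failure, and $[\omega_n(t)]_\theta\le2Be^{t/\delta}$ on $[0,T]$.

If $u_0\in H^\ell$, then \eqref{id} in $H^\ell$ and \eqref{KP} give
\[
\D_n\|u_n\|_{H^\ell}^2\le C_\ell L\,\|u_n\|_{H^\ell}^2\qquad\text{on }[0,T].
\]
The last assertion of Lemma \ref{L2}, with a smaller $\delta$, bounds $\|u_n\|_{H^\ell}$ on $[0,T]$ uniformly for large $n$.

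\textbf{Step 4}: It remains to prove uniqueness. Let $v$ be a weak solution with the same datum and with $\nabla v\in L^2_{\rm loc}([0,\infty);L^2)$. Put $V:=H\cap H^1$ and $w:=v-u\in L^2(0,T;V)$. By Ladyzhenskaya's inequality $\|w\|_{L^4}^2\le C\|w\|\|\nabla w\|$,
\[
f:=\nu\Delta w-\mathbb P(v\cdot\nabla w+w\cdot\nabla u)\in L^2(0,T;V^*),
\]
and $\langle f,w\rangle\le L\|w\|^2$ a.e.\ on $(0,T)$. Equation \eqref{W} says that $bw+k*w=1*f$.

Convolve in time with a mollifier supported in $(0,\eps)$. This gives a smooth $V$-valued function $w_\eps$ with $w_\eps(0)=0$ and $\D w_\eps=f_\eps$. On $C^1$ functions, $\D_n$ converges to $\D$ locally uniformly. So \eqref{id} yields $\D\|w_\eps\|^2\le2\langle f_\eps,w_\eps\rangle$. Integrating and letting $\eps\to0$, we obtain
\[
(k*\|w\|^2)(t)\le2L\int_0^t\|w\|^2ds\qquad\text{for }t\le T .
\]
Suppose that $w=0$ a.e.\ on $(0,t_1)$, where $t_1\geq0$. For $t\le\min\{t_1+\delta,T\}$ the left-hand side is at least $k(\delta)\int_0^t\|w\|^2ds$. Since $k(\delta)>2L$, we get $w=0$ a.e.\ on $(0,t)$. Finitely many such steps cover $[0,T]$. \qed

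\section{Application to Examples}

We now specialize to the two models described in the introduction. Further kernels which satisfy $(H1)$ and $(H2)$ include positive combinations of the $g_{1-\alpha}$, the tempered kernels $e^{-\mu t}g_{1-\alpha}(t)$ with $\mu>0$, and the distributed order kernel $\int_0^1g_{1-\alpha}(t)\,d\alpha$.

\subsection{Time-fractional Euler equations}

Let $0<\alpha<1$, and consider
\begin{equation}\label{FE}
\partial_t^\alpha u+u\cdot\nabla u+\nabla p=0,\qquad\dv u=0 .
\end{equation}
This is \eqref{E} with $b=\nu=0$ and $k=g_{1-\alpha}$.

\begin{thm}\label{Th3}
Let $u_0\in H$.

$(i)$ If $\omega_0\in\M$, then \eqref{FE} has a global admissible weak solution. It belongs to $H^{\alpha/2}(0,T;H)$ for every $T$ and is weakly continuous in $H$, and $u(t)\to u_0$ strongly as $t\to0$.

$(ii)$ If $\omega_0\in C^\theta$, then \eqref{FE} has a unique global classical solution, and
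\[
\|\nabla u(t)\|_\infty\le C(\theta,u_0)\exp\big(C\,\Gamma(1-\alpha)\,\|\omega_0\|_\infty\,t^\alpha\big).
\]

$(iii)$ If $u_0\in H^3$, then the solutions $u^\nu$ of the time-fractional Navier--Stokes equations given by Theorem \ref{Th2} satisfy $\|u^\nu-u\|_{L^\infty(0,T;H)}\le C_T\,\nu$ for all $T$ and $\nu>0$.
\end{thm}

\begin{proof}
$(i)$ Theorem \ref{Th1} provides the solution. Here $m(s)=\alpha s^{-1-\alpha}/\Gamma(1-\alpha)$, so \eqref{A2} bounds the Gagliardo seminorm of $H^{\alpha/2}(0,T;H)$.

Let $f:=-\mathbb P\dv(u\otimes u)\in L^\infty(0,\infty;H^{-3})$. Equation \eqref{W} reads $g_{1-\alpha}*(u-u_0)=1*f$. Convolving with $g_\alpha$ and differentiating gives
\[
u=u_0+g_\alpha*f .
\]
So $u$ has a version which is continuous in $H^{-3}$, with $u(0)=u_0$. Together with $\|u(t)\|\le\|u_0\|$, this gives weak continuity in $H$ and strong continuity at $t=0$.

$(ii)$ By Theorem \ref{Th2} and the Schauder estimate, $u$ is locally bounded in $C^{1,\theta}$. By interpolation with $(i)$, it is continuous in time with values in $C^{1,\theta'}$ for $0<\theta'<\theta$. Hence $f$ is continuous with values in $C^{\theta'}$, and \eqref{FE} holds pointwise. The bound is \eqref{Lip} with $T=t$, and uniqueness is part of Theorem \ref{Th2}.

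$(iii)$ Let $u_n^\nu$ and $u_n$ solve \eqref{En} with the same datum $u_{0,n}$ and with viscosities $\nu$ and $0$. Put $w:=u_n^\nu-u_n$. The proof of Theorem \ref{Th2} gives $\|\Delta u_n^\nu\|\le A$ on $[0,T]$, with $A>0$ independent of $\nu$ and of large $n$. By \eqref{id},
\[
\D_n\|w\|^2\le2L\|w\|^2+2\nu A\|w\|\le(2L+1)\big(\|w\|^2+\nu^2A^2\big).
\]
Lemma \ref{L2}, applied to $y=\|w\|^2+\nu^2A^2$, gives $\|w(t)\|\le C_T\nu$ on $[0,T]$. It remains to let $n\to\infty$ and to use uniqueness.
\end{proof}

\begin{rem}\label{R3}
$(i)$ Using \eqref{KP} directly for \eqref{FE} leads to $\partial_t^\alpha y\le Cy\log y$, and this inequality permits blow-up. Indeed, suppose that $y=y_0+g_\alpha*(y\log y)$ has a global solution $y\geq y_0>1$. If $y\ge Y\geq y_0$ on $[t,\infty)$, then $y\ge2Y$ on $[t+h,\infty)$, where
\[
h=\big(2\Gamma(1+\alpha)/\log Y\big)^{1/\alpha}.
\]
For $Y=2^jy_0$ these times are summable because $\alpha<1$, which is a contradiction. This is the reason for Steps 1 and 2 in the proof of Theorem \ref{Th2}.

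$(ii)$ A flat vortex sheet with velocities $\pm U$ is a steady solution of \eqref{FE}. Formally, the amplitude $c(t)$ of its Kelvin--Helmholtz mode with large wave number $\xi$ obeys $\partial_t^\alpha c=U|\xi|\,c$. It therefore grows like $\exp((U|\xi|)^{1/\alpha}t)$, faster in $\xi$ than for $\alpha=1$. So Theorem \ref{Th3}$(i)$ is not explained by linear stabilization.
\end{rem}

\subsection{Euler equations with history friction}

We now consider the usual Euler equations with a friction which remembers the motion since time $0$:
\begin{equation}\label{BE}
\partial_tu+u\cdot\nabla u+\nabla p=-\partial_t(k*u),\qquad\dv u=0,\qquad u(0)=u_0 .
\end{equation}
For $k=\kappa g_{1/2}$, the right-hand side is the Basset type drag of a viscous layer initially at rest. Weak solutions are defined by \eqref{W} with $\nu=0$ and $Z:=u-u_0+k*u$. The variant with $k*(u-u_0)$ in place of $k*u$ is \eqref{E} with $b=1$.

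\begin{thm}\label{Th4}
Suppose that $k$ satisfies $(H1)$ and $(H2)$. For every $u_0\in H$ with $\omega_0\in\M$, equation \eqref{BE} has a global weak solution satisfying \eqref{A1}.
\end{thm}

\begin{proof}
We follow the proof of Theorem \ref{Th1}$(i)$ with $b=1$ and $\nu=0$, replacing $\D_n$ by
\[
\widetilde\D_nv:=\D_nv+k_n(t)\,v(0).
\]
By \eqref{Dn}, this replaces the term $k_n(t)(v(t)-v(0))$ by $k_n(t)v(t)$. Hence, for convex $\eta\ge0$ with $\eta(0)=0$,
\[
\eta'(v)\,\widetilde\D_nv\ge\widetilde\D_n\eta(v)\ge\D_n\eta(v).
\]
For functions with values in $H$, identity \eqref{id} gives
\[
2\langle\widetilde\D_nv,v\rangle=\D_n\|v\|^2+k_n\big(\|v\|^2+\|v(0)\|^2\big)+Q_n\ge\D_n\|v\|^2+Q_n .
\]
The proof of Proposition \ref{P1} therefore yields global smooth approximations $u_n$. They satisfy \eqref{A1} and
\[
\int_0^TQ_n\,dt\le\Big(2+\int_0^Tk\,dt\Big)\|u_0\|^2 .
\]
Lemma \ref{L3} gives \eqref{EQ}. The linear terms pass to the weak-$*$ limit as before, and Theorem \ref{T} identifies the nonlinear term.
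\end{proof}

\begin{rem}
Theorem \ref{Th4} applies, for instance, to $k(t)=\kappa\log\log(e+1/t)$ for every $\kappa>0$. A constant kernel corresponds to Ekman friction, and $k=0$ to the classical equations. In both of these cases $Q$ vanishes, and our argument gives no information. Theorem \ref{T} shows that \eqref{EQ} is the only estimate missing there.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BKM} J.~T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.

\bibitem{Ca} M. Caputo, \emph{Linear models of dissipation whose $Q$ is almost frequency independent, II}, Geophys. J. R. Astr. Soc. \textbf{13} (1967), 529--539.

\bibitem{CP} P.~M. de Carvalho-Neto and G. Planas, \emph{Mild solutions to the time fractional Navier--Stokes equations in $\R^N$}, J. Differential Equations \textbf{259} (2015), 2948--2980.

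\bibitem{CIZ} V.~V. Chepyzhov, A.~A. Ilyin and S.~V. Zelik, \emph{Strong trajectory and global $W^{1,p}$-attractors for the damped-driven Euler system in $\R^2$}, arXiv:1511.03873.

\bibitem{CGL} B. Cockburn, G. Gripenberg and S.-O. Londen, \emph{On convergence to entropy solutions of a single conservation law}, J. Differential Equations \textbf{128} (1996), 206--251.

\bibitem{CR} P. Constantin and F. Ramos, \emph{Inviscid limit for damped and driven incompressible Navier--Stokes equations in $\R^2$}, Comm. Math. Phys. \textbf{275} (2007), 529--551.

\bibitem{DKSV} M. Dabkowski, A. Kiselev, L. Silvestre and V. Vicol, \emph{Global well-posedness of slightly supercritical active scalar equations}, Anal. PDE \textbf{7} (2014), 43--72.

\bibitem{De} J.-M. Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. \textbf{4} (1991), 553--586.

\bibitem{DM87} R.~J. DiPerna and A. Majda, \emph{Concentrations in regularizations for 2-D incompressible flow}, Comm. Pure Appl. Math. \textbf{40} (1987), 301--345.

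\bibitem{DM88} R.~J. DiPerna and A. Majda, \emph{Reduced Hausdorff dimension and concentration-cancellation for two-dimensional incompressible flow}, J. Amer. Math. Soc. \textbf{1} (1988), 59--95.

\bibitem{X} \emph{Global solutions of time-fractional Navier--Stokes equations in three, four and five dimensions}, preprint, arXiv:2612.47120.

\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. \textbf{167} (2007), 445--453.

\bibitem{LaLi} L.~D. Landau and E.~M. Lifshitz, \emph{Fluid Mechanics}, 2nd ed., Pergamon Press, 1987.

\bibitem{LL} L. Li and J.-G. Liu, \emph{Some compactness criteria for weak solutions of time fractional PDEs}, SIAM J. Math. Anal. \textbf{50} (2018), 3963--3995.

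\bibitem{LMZ} J.-G. Liu, Z. Ma and Z. Zhou, \emph{Explicit and implicit TVD schemes for conservation laws with Caputo derivatives}, J. Sci. Comput. \textbf{72} (2017), 291--313.

\bibitem{LRS} W. Liu, M. R\"ockner and J.~L. da Silva, \emph{Quasi-linear (stochastic) partial differential equations with time-fractional derivatives}, SIAM J. Math. Anal. \textbf{50} (2018), 2588--2607.

\bibitem{Lo} S.-O. Londen, \emph{An existence result on a Volterra equation in a Banach space}, Trans. Amer. Math. Soc. \textbf{235} (1978), 285--304.

\bibitem{LLX} M.~C. Lopes Filho, H.~J. Nussenzveig Lopes and Z. Xin, \emph{Existence of vortex sheets with reflection symmetry in two space dimensions}, Arch. Ration. Mech. Anal. \textbf{158} (2001), 235--257.

\bibitem{Ma} A. Majda, \emph{Remarks on weak solutions for vortex sheets with a distinguished sign}, Indiana Univ. Math. J. \textbf{42} (1993), 921--939.

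\bibitem{MB} A. Majda and A. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Sc} S. Schochet, \emph{The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation}, Comm. Partial Differential Equations \textbf{20} (1995), 1077--1104.

\bibitem{VW} I. Vecchi and S. Wu, \emph{On $L^1$-vorticity for 2-D incompressible flow}, Manuscripta Math. \textbf{78} (1993), 403--412.

\bibitem{Wi} E. Wiedemann, \emph{Existence of weak solutions for the incompressible Euler equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 727--730.

\bibitem{Wo} W. Wolibner, \emph{Un th\'eor\`eme sur l'existence du mouvement plan d'un fluide parfait, homog\`ene, incompressible, pendant un temps infiniment long}, Math. Z. \textbf{37} (1933), 698--726.

\bibitem{Yu} V.~I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. \textbf{3} (1963), 1032--1066.

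\bibitem{Za} R. Zacher, \emph{Weak solutions of abstract evolutionary integro-differential equations in Hilbert spaces}, Funkcial. Ekvac. \textbf{52} (2009), 1--18.

\bibitem{Zh} Y. Zheng, \emph{Concentration-cancellation for the velocity fields in two dimensional incompressible fluid flows}, Comm. Math. Phys. \textbf{135} (1991), 581--594.

\bibitem{ZP} Y. Zhou and L. Peng, \emph{Weak solutions of the time-fractional Navier--Stokes equations and optimal control}, Comput. Math. Appl. \textbf{73} (2017), 1016--1027.

\end{thebibliography}
\end{document}
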